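\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leb}{\mathrm{leb}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{L\'evy measures on Banach spaces via random signs}
\author{Claude}
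\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two characterisations of L\'evy measures due to van Neerven and Riedle: by integrability conditions on $L^p$-spaces, and by the moments of a random $\gamma$-radonifying norm on UMD spaces. The proofs use no stochastic integration and no vector-valued Burkholder--Davis--Gundy or Rosenthal inequalities. Once random signs are attached to the atoms of a Poisson random measure, the first characterisation follows from Mecke's formula, and the second from one application of the UMD inequality to a bounded product martingale. The argument also covers $p=1$, and it shows that the second characterisation is valid precisely in the spaces of finite cotype.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a separable Banach space with closed unit ball $B$, and let $\lambda$ be a $\sigma$-finite Borel measure on $U$ with $\lambda(\{0\})=0$. One calls $\lambda$ a \emph{L\'evy measure} if
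\begin{equation}\label{eq:def}
\varphi(u^*)=\exp\Bigl(\int_U\bigl(e^{i\pair{u}{u^*}}-1-i\pair{u}{u^*}\one_B(u)\bigr)\,\lambda(\d u)\Bigr),\qquad u^*\in U^*,
\end{equation}
is well defined and is the characteristic function of a Borel probability measure on $U$; see Linde \cite{Linde}.

On a Hilbert space this happens exactly when $\norm{u}^2\wedge1$ is $\lambda$-integrable \cite{Par}. On $C[0,1]$ that condition is neither necessary nor sufficient \cite{Ara}, and Araujo and Gin\'e \cite{AG} showed that one-sided criteria of this kind are governed by type and cotype. Complete descriptions were found by Yurinskii \cite{Yur} for $\ell^p$, and by Gin\'e, Mandrekar and Zinn \cite{GMZ} for $L^p$ with $p\ge2$.

Van Neerven and Riedle \cite[Theorems 3.3 and 4.3]{NR} characterised the L\'evy measures on $L^p$ for $1<p<\infty$ and on all separable UMD spaces. They report that Dirksen and Marinelli had obtained the first of these results independently, in unpublished work. The proofs in \cite{NR} start from Dirksen's It\^o isomorphism \cite{Dir} and from Yaroslavtsev's Burkholder--Davis--Gundy inequality \cite{Yar}, which in turn relies on a theorem of Maurey and Pisier \cite{MP}. These estimates are extended from simple to general integrands. They are then combined with a compactness criterion for L\'evy measures \cite[Theorem 5.4.8]{Linde} and with integrability theorems of de Acosta \cite{dA} and Hoffmann-J{\o}rgensen \cite{HJ}.

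Here we prove both characterisations (Theorems \ref{th:Lp} and \ref{th:UMD}) without any of these tools. We need only the It\^o--Nisio theorem, L\'evy's and Khintchine's inequalities, the contraction principle, the central limit theorem, and basic properties of Poisson random measures. The first step, valid in every separable Banach space, is that $\lambda$ is a L\'evy measure exactly when the atoms of a Poisson random measure with intensity $\lambda$ can be summed with random signs (Proposition \ref{pr:signs}). After this, only finite sums have to be estimated. In $L^p$ the estimate is a scalar one (Lemma \ref{le:scalar}). In a UMD space it is the comparison of Gaussian and Rademacher sums, which we derive directly from the definition of UMD (Lemma \ref{le:gauss}).

The first step is classical in substance. It belongs to Rosi\'nski's theory of series representations \cite{Ros}, and its moment assertion is covered by \cite{dA}. For the use of the It\^o--Nisio theorem in this setting see also \cite{BR}, and for conditioning on the atoms and symmetrisation see \cite{Tal,BM}. We include a direct proof. The two lemmas are known inequalities as well, and their origins are recorded where they appear. The contribution of this note is the short route through these three statements, and in particular the proof of Lemma \ref{le:gauss}, of which we know no earlier occurrence.

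Slightly more comes out than is stated in \cite{NR}. The $L^p$ theorem holds for $p=1$, the moment condition in the UMD theorem is automatic, and the UMD property can be replaced by finite cotype but by nothing weaker (Corollary \ref{co:cotype}).

All Banach spaces are real. We write $\norm{X}_p=(\E\norm{X}^p)^{1/p}$, and $\simeq_p$ denotes equivalence up to constants depending only on $p$. The letters $(\eps_j)$ and $(\gamma_j)$ stand for a Rademacher sequence and a standard Gaussian sequence, independent of all other variables.

\section{Preliminaries}

\subsection{L\'evy measures}

We keep $U$, $B$ and $\lambda$ as above and consider the conditions
\begin{align}
&\lambda(\{\norm{u}>r\})<\infty&&\text{for all }r>0,\tag{F}\label{F}\\
&\int_U\bigl(\pair{u}{u^*}^2\wedge1\bigr)\,\lambda(\d u)<\infty&&\text{for all }u^*\in U^*.\tag{W}\label{W}
\end{align}
Condition \eqref{W} says that each image measure $\pair{\lambda}{u^*}$, with its mass at the origin removed, is a L\'evy measure on $\R$. Fix Borel sets $\emptyset=D_0\subseteq D_1\subseteq\cdots$ of finite $\lambda$-measure with union $U$, and put $C_k=D_k\cap B$.

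We use two standard facts about the partial sums $Y_k$ of independent symmetric $U$-valued random variables; see \cite[Chapter 2]{LT}. \emph{L\'evy's inequality} states that $\PP(\max_{k\le n}\norm{Y_k}>x)\le2\PP(\norm{Y_n}>x)$. The \emph{It\^o--Nisio theorem} \cite[Theorem 4.1]{IN} states that $(Y_k)$ converges almost surely if the characteristic functions of the $Y_k$ converge pointwise to that of a Borel probability measure on $U$.

\subsection{Poisson random measures}

Let $N$ be a Poisson random measure on $(0,1]\times U$ with intensity $\leb\otimes\lambda$. The following facts can be found in \cite[Chapters 3--6]{LP}. One can write $N=\sum_j\delta_{(t_j,u_j)}$, with finitely or countably many random atoms whose times $t_j$ are almost surely distinct. The atoms with $\eps_j=1$ and those with $\eps_j=-1$ form two independent Poisson random measures, each of half the intensity. If $w\ge0$ and $\Phi\ge0$ are measurable and $Z=\sum_jw(u_j)$, then $\E Z=\int w\,\d\lambda$, and \emph{Mecke's formula} gives
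\begin{equation}\label{eq:mecke}
\E\bigl[Z\,\Phi(Z)\bigr]=\int_U w(u)\,\E\,\Phi\bigl(Z+w(u)\bigr)\,\lambda(\d u).
\end{equation}

For a Borel set $D$ with $\lambda(D)<\infty$ consider the finite sum
\[
R(D)=\sum_{j:\,u_j\in D}\eps_ju_j .
\]
It is a symmetric compound Poisson variable, and disjoint sets give independent variables. By monotone convergence,
\begin{equation}\label{eq:psi}
\E e^{i\pair{R(D_k)}{u^*}}=\exp\Bigl(-\int_{D_k}\bigl(1-\cos\pair{u}{u^*}\bigr)\,\lambda(\d u)\Bigr)\longrightarrow e^{-\psi(u^*)},
\end{equation}
where $\psi(u^*)\in[0,\infty]$ is the same integral taken over $U$. If $\lambda(B^c)<\infty$, only finitely many $u_j$ lie outside $B$. In that case $R(D_k)$ converges in probability if and only if $R(C_k)$ does.

\begin{proposition}\label{pr:signs}
In any separable Banach space the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\lambda$ is a L\'evy measure;
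\item $R(D_k)$ converges in probability;
\item \eqref{F} and \eqref{W} hold, and $R(C_k)$ converges in $L^p(\Omega;U)$ for all $p\in[1,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\implies$(b): The function $e^{-2\psi}=|\varphi|^2$ is the characteristic function of a probability measure on $U$. Let $(R'(D_k))_k$ be an independent copy of $(R(D_k))_k$. By \eqref{eq:psi} and the It\^o--Nisio theorem, both sequences $R(D_k)\pm R'(D_k)$ converge almost surely. Hence so does their average.

\smallskip
(b)$\implies$(c): If some $u_j\in D$ has norm greater than $r$, then changing the sign $\eps_j$ moves $R(D)$ by more than $2r$. So $\PP(\norm{R(D)}>r\mid N)\ge\frac12$ whenever there is such an atom, and
\[
1-e^{-\lambda(D\cap\{\norm{u}>r\})}\le2\,\PP(\norm{R(D)}>r).
\]
Take $D=D_l\setminus D_k$, with $k$ so large that the right-hand side is at most $\frac12$ for all $l>k$. This gives $\lambda(\{\norm{u}>r\})\le\lambda(D_k)+\log2$, which proves \eqref{F}.

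By \eqref{eq:psi}, $e^{-\psi}$ is a characteristic function, so $\psi$ is finite near the origin. Since $x^2\le4(1-\cos x)$ for $|x|\le1$, the integral $\int_B\pair{u}{u^*}^2\,\lambda(\d u)$ is finite for small $u^*$, and by homogeneity for all $u^*$. Together with \eqref{F} this proves \eqref{W}.

By \eqref{F}, $R(C_k)$ converges in probability. It remains to bound its moments, which we do by the usual stopping argument for processes with bounded jumps (cf.\ \cite[Theorem I.34]{Pro}). Choose $\rho>0$ with $\PP(\norm{R(C_k)}>\rho)\le\frac14$ for all $k$. For fixed $k$ put
\[
Y_t=\sum_{j:\,t_j\le t,\ u_j\in C_k}\eps_ju_j,\qquad M=\sup_{t\le1}\norm{Y_t}.
\]
L\'evy's inequality, applied given $N$, yields $\PP(M>\rho)\le\frac12$. At the first time that $\norm{Y_t}$ exceeds a level $x\ge0$, it is at most $x+1$. The strong Markov property of the compound Poisson process $Y$ therefore gives $\PP(M>x+1+\rho)\le\frac12\PP(M>x)$. Thus $\PP(\norm{R(C_k)}>n(1+\rho))\le2^{-n}$ for all $n$ and $k$. So $R(C_k)$ is bounded in every $L^p(\Omega;U)$, and hence converges in each of these spaces.

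\smallskip
(c)$\implies$(a): For $D\subseteq B$ of finite measure put
\[
X(D)=\sum_{j:\,u_j\in D}u_j-\int_Du\,\lambda(\d u),\qquad
X^\pm=\sum_{j:\,u_j\in D,\ \eps_j=\pm1}u_j-\frac12\int_Du\,\lambda(\d u).
\]
The variables $X^\pm$ are independent, centred and identically distributed. Their sum is $X(D)$ and their difference is $R(D)$. By Jensen's inequality,
\[
\norm{X(D)}_1\le2\norm{X^+}_1\le2\norm{X^+-X^-}_1=2\norm{R(D)}_1 .
\]
Taking $D=C_l\setminus C_k$ shows that $X(C_k)$ converges in $L^1(\Omega;U)$ to some $X$. The characteristic function of $X(C_k)$ is \eqref{eq:def} with the integral restricted to $C_k$. By \eqref{W} and dominated convergence, that of $X$ is \eqref{eq:def} with the integral restricted to $B$. Adding to $X$ the independent finite sum $\sum_{u_j\notin B}u_j$ gives a random variable with characteristic function $\varphi$.
\end{proof}

\subsection{$\gamma$-Radonifying operators}

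For a Hilbert space $H$, the space $\gamma(H,U)$ is the completion of the finite rank operators in the norm
\[
\Norm{\sum_je_j\otimes x_j}_\gamma=\Norm{\sum_j\gamma_jx_j}_2\qquad(e_j\text{ orthonormal}).
\]
It embeds contractively in the space of bounded operators, and $\norm{TP}_\gamma\le\norm{T}_\gamma$ for every contraction $P$ on $H$; see \cite[Section 9.1]{HNVW}.

Fix a realisation of $N$ and take $H=L^2_N=L^2((0,1]\times U,N)$. The indicators $e_j$ of the atoms form an orthonormal basis. With $G(t,u)=u\one_B(u)$, the operator studied in \cite{NR} is the Pettis integral $T_Gg=\int gG\,\d N$. Thus $T_G\in\gamma(L^2_N,U)$ means that $e_j\mapsto u_j\one_B(u_j)$ extends to an element of this space. For $D\subseteq B$ of finite measure put
\[
\Gamma(D)=\Bigl(\E_\gamma\Norm{\sum_{j:\,u_j\in D}\gamma_ju_j}^2\Bigr)^{1/2},\qquad
\Delta_k=\sup_{l>k}\Gamma(C_l\setminus C_k),
\]
where $\E_\gamma$ integrates over the Gaussian variables only. By Jensen's inequality $\Gamma(D)$ increases with $D$, so $\Delta_k$ decreases with $k$. We have
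\begin{equation}\label{eq:gamma}
T_G\in\gamma(L^2_N,U)\iff\Delta_k\to0,\qquad\text{and then }\norm{T_G}_\gamma=\Delta_0 .
\end{equation}
Indeed, $\Delta_k\to0$ says that the operators $T_k=\sum_{u_j\in C_k}e_j\otimes u_j$ form a Cauchy sequence in $\gamma(L^2_N,U)$, and their limit is then $T_G$. Conversely, $T_k=T_GP_k$, where $P_k$ is multiplication by $\one_{(0,1]\times D_k}$. The convergence $TP_k\to T$ in $\gamma(L^2_N,U)$ is clear for finite rank $T$, and follows for all $T\in\gamma(L^2_N,U)$ by density.

\section{L\'evy measures on $L^p$-spaces}

Fix $p\in[1,\infty)$. For measurable $h\colon U\to\R$ put $Q(h)=(\sum_jh(u_j)^2)^{1/2}$ and
\[
m(h)=\E\,Q(h)^p,\qquad a(h)=\Bigl(\int_Uh^2\,\d\lambda\Bigr)^{p/2},\qquad b(h)=\int_U|h|^p\,\d\lambda .
\]
The next lemma is a Poisson version of the inequalities of Rosenthal \cite{Rsn} and of Johnson and Schechtman \cite{JS}; see \cite{MR} for the history of such estimates. Mecke's formula plays the part of the familiar device of splitting off one summand; compare \cite{BRSW} for its use in moment identities.

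\begin{lemma}\label{le:scalar}
Write $m=m(h)$.
\begin{enumerate}[\rm(1)]
\item If $p\ge2$, then $m\simeq_p\max\{a(h),b(h)\}$.
\item If $p<2$, then $m\le2a(h_1)+2b(h_2)$ whenever $h=h_1+h_2$ $\lambda$-almost everywhere. If $m<\infty$, then the choice $h_1=h\one_{\{|h|^p\le m\}}$, $h_2=h-h_1$ gives $a(h_1)\le2m$ and $b(h_2)\le2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=Q(h)$. For $p\ge2$, Jensen's inequality gives $m\ge a(h)$, and $Q^p\ge\sum_j|h(u_j)|^p$ gives $m\ge b(h)$. For $p<2$ both inequalities are reversed, and $Q\le Q(h_1)+Q(h_2)$ then gives the first assertion of (2).

For the remaining bounds we may assume $0<m<\infty$. Indeed, $m=0$ forces $h=0$ almost everywhere, and in (1) monotone convergence reduces us to bounded $h$ supported on a set of finite measure. By \eqref{eq:mecke} with $w=h^2$,
\begin{equation}\label{eq:key}
m=\int_{\{h\ne0\}}h(u)^2\;\E\bigl(Q^2+h(u)^2\bigr)^{p/2-1}\,\lambda(\d u).
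\end{equation}

If $p\ge2$, the expectation in \eqref{eq:key} is at most $2^{p/2-1}(m^{1-2/p}+|h(u)|^{p-2})$. Hence $m\le2^{p/2}\max\{m^{1-2/p}a(h)^{2/p},b(h)\}$, and so $m\le2^{p^2/4}\max\{a(h),b(h)\}$.

If $p<2$, then $(Q^2+h(u)^2)^{p/2}\le Q^p+|h(u)|^p$, and $x\mapsto x^{1-2/p}$ is decreasing and convex. By Jensen's inequality, the expectation in \eqref{eq:key} is at least
\[
\bigl(m+|h(u)|^p\bigr)^{1-2/p}\ge\tfrac12\max\{m,|h(u)|^p\}^{1-2/p}.
\]
Hence $2m\ge m^{1-2/p}a(h_1)^{2/p}+b(h_2)$, which gives both bounds.
\end{proof}

Now let $U=L^p(S,\mu)$, with $\mu$ $\sigma$-finite and $U$ separable. We choose representatives so that $(f,s)\mapsto f(s)$ is jointly measurable. To do so, take countably valued Borel maps $\pi_n\colon U\to U$ with $\norm{\pi_nf-f}\le2^{-n}$, fix a representative of each value, and let $f(s)=\lim_n(\pi_nf)(s)$ where the limit exists and $f(s)=0$ elsewhere. As in \cite{NR}, the maps $F_1,F_2$ below are regarded as jointly measurable functions of $(f,s)$.

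\begin{theorem}\label{th:Lp}
Let $1\le p<\infty$. The measure $\lambda$ is a L\'evy measure on $L^p(S,\mu)$ if and only if \eqref{F} holds and
\begin{enumerate}[\rm(1)]
\item for $p\ge2$,
\[
\int_S\Bigl(\int_B|f(s)|^2\,\lambda(\d f)\Bigr)^{p/2}\mu(\d s)+\int_B\norm{f}^p\,\lambda(\d f)<\infty;
\]
\item for $p<2$, there is a decomposition $f=F_1(f)+F_2(f)$, $f\in B$, with
\[
\int_S\Bigl(\int_B|F_1(f)(s)|^2\,\lambda(\d f)\Bigr)^{p/2}\mu(\d s)+\int_B\norm{F_2(f)}^p\,\lambda(\d f)<\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h_s(f)=f(s)\one_B(f)$; the function $s\mapsto m(h_s)$ is measurable by Tonelli's theorem. Khintchine's inequality, applied for fixed $s$ and $N$, gives
\[
\norm{R(C_l)-R(C_k)}_p^p\simeq_p\int_S\E\Bigl(\sum_{j:\,u_j\in C_l\setminus C_k}u_j(s)^2\Bigr)^{p/2}\mu(\d s),\qquad 0\le k<l.
\]
By monotone convergence in one direction and dominated convergence in the other, $R(C_k)$ converges in $L^p(\Omega;U)$ if and only if
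\begin{equation}\label{eq:m}
\int_Sm(h_s)\,\mu(\d s)<\infty .
\end{equation}
By Proposition \ref{pr:signs}, $\lambda$ is therefore a L\'evy measure if and only if \eqref{F} and \eqref{eq:m} hold.

Now apply Lemma \ref{le:scalar} to $h_s$ and integrate over $S$. For $p\ge2$ this shows that \eqref{eq:m} is equivalent to (1). For $p<2$ it shows that (2) implies \eqref{eq:m}, and that \eqref{eq:m} implies (2) with
\[
F_1(f)(s)=f(s)\one_{\{|f(s)|^p\le m(h_s)\}},\qquad F_2(f)=f-F_1(f).\qedhere
\]
\end{proof}

\section{L\'evy measures on UMD Banach spaces}

Recall that $U$ is a \emph{UMD space} if there is a constant $\beta$ such that
\begin{equation}\label{eq:UMD}
\Norm{\sum_k\sigma_kd_k}_2\le\beta\,\Norm{\sum_kd_k}_2
\end{equation}
for all finite martingale difference sequences $(d_k)$ in $L^2(\Omega;U)$ and all signs $\sigma_k=\pm1$. In any Banach space, writing $\gamma_j$ in distribution as $\eps_j|\gamma_j|$ and using Jensen's inequality gives
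\begin{equation}\label{eq:easy}
\Norm{\sum_j\eps_jx_j}_2\le\sqrt{\pi/2}\;\Norm{\sum_j\gamma_jx_j}_2 .
\end{equation}
The reverse estimate in UMD spaces is usually obtained by showing that they have finite cotype and then applying the Maurey--Pisier theorem \cite[Proposition 7.3.15 and Corollary 7.2.10]{HNVW}. The direct proof below combines randomised martingale transforms, as studied by Garling \cite{Gar}, with the complex products of Salem and Zygmund \cite{SZ}. A bounded martingale is turned into a simple random walk by randomising its increments and averaging.

\begin{lemma}\label{le:gauss}
If $U$ satisfies \eqref{eq:UMD}, then for all $x_1,\dots,x_J\in U$,
\[
\Norm{\sum_{j=1}^J\gamma_jx_j}_2\le\sqrt e\,\beta\,\Norm{\sum_{j=1}^J\eps_jx_j}_2 .
\]
\end{lemma}

\begin{proof}
Fix $n\ge1$. Let $r_{jk}$ and $\theta_{jk}$, for $j\le J$ and $k\le n$, be independent Rademacher variables, and put
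\[
Z_{j0}=1,\qquad Z_{jk}=\prod_{l=1}^k\Bigl(1+\frac{i\,r_{jl}}{\sqrt n}\Bigr).
\]
Then $\E Z_{jk}=1$ and $|Z_{jn}|=(1+1/n)^{n/2}\le\sqrt e$. In lexicographic order, the variables
\[
d_{jk}=\im(Z_{jk}-Z_{j,k-1})\,x_j=n^{-1/2}\,r_{jk}\re(Z_{j,k-1})\,x_j
\]
form a martingale difference sequence with sum $\sum_j\im(Z_{jn})x_j$. The coefficients $\im Z_{jn}$ are independent and bounded by $\sqrt e$. They are symmetric, because replacing $r$ by $-r$ conjugates $Z_{jn}$. By the contraction principle \cite[Section 4.2]{LT},
\[
\Norm{\sum_{j,k}d_{jk}}_2\le\sqrt e\,\Norm{\sum_j\eps_jx_j}_2 .
\]
The signs $\sigma_{jk}=\theta_{jk}r_{jk}$ are independent of the array $r$, so \eqref{eq:UMD} applies conditionally on them. Since $\E\re Z_{j,k-1}=1$,
\[
\E\Bigl(\sum_{j,k}\sigma_{jk}d_{jk}\Bigm|\theta\Bigr)=\sum_j\Bigl(n^{-1/2}\sum_{k=1}^n\theta_{jk}\Bigr)x_j .
\]
The $L^2$-norm of the right-hand side is thus at most $\sqrt e\,\beta\,\norm{\sum_j\eps_jx_j}_2$. Let $n\to\infty$ and use the central limit theorem and Fatou's lemma.
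\end{proof}

\begin{theorem}\label{th:UMD}
Let $U$ be a separable UMD space. The measure $\lambda$ is a L\'evy measure if and only if the following hold:
\begin{enumerate}[\rm(i)]
\item $\lambda(\{\norm{u}>r\})<\infty$ for all $r>0$;
\item $\pair{\lambda}{u^*}$ is a L\'evy measure on $\R$ for all $u^*\in U^*$, in the sense of \eqref{W};
\item $T_G\in\gamma(L^2_N,U)$ almost surely, and $\E\norm{T_G}_\gamma^p<\infty$ for some (equivalently, all) $p\in[1,\infty)$.
\end{enumerate}
For the `if' part it suffices that $\lambda(B^c)<\infty$ and $T_G\in\gamma(L^2_N,U)$ almost surely.
\end{theorem}

\begin{proof}
`If': By \eqref{eq:gamma}, $\Delta_k\to0$ almost surely. Applying \eqref{eq:easy} given $N$, we get
\[
\sup_{l>k}\E\bigl(\norm{R(C_l)-R(C_k)}\wedge1\bigr)\le\E\bigl((\sqrt{\pi/2}\,\Delta_k)\wedge1\bigr)\longrightarrow0 .
\]
So $R(C_k)$ converges in probability. As $\lambda(B^c)<\infty$, so does $R(D_k)$, and $\lambda$ is a L\'evy measure by Proposition \ref{pr:signs}.

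\smallskip
`Only if': Proposition \ref{pr:signs} gives (i), (ii), and a limit $R$ of $R(C_k)$ in every $L^p(\Omega;U)$. Let $p\ge2$. Lemma \ref{le:gauss}, applied given $N$, and Jensen's inequality show that $\norm{\Gamma(C_l\setminus C_k)}_p\le\sqrt e\,\beta\,\norm{R(C_l)-R(C_k)}_p$. Letting $l\to\infty$ yields
\[
\norm{\Delta_k}_p\le\sqrt e\,\beta\,\norm{R-R(C_k)}_p,\qquad k\ge0.
\]
Hence $\Delta_0\in L^p(\Omega)$, and the decreasing sequence $\Delta_k$ tends to $0$ almost surely. By \eqref{eq:gamma}, (iii) holds for all $p$.
\end{proof}

The UMD property entered only through Lemma \ref{le:gauss}. It is observed in \cite[Remark 4.5]{NR} that the theorem extends to reflexive spaces of finite cotype. The exact range can be found from two results of Maurey and Pisier \cite{MP}, see also \cite[Chapter 7]{HNVW}, which were not needed above. First, in a space of finite cotype the inequality of Lemma \ref{le:gauss} holds with some constant. Second, a space without finite cotype contains a $2$-isomorphic copy of $\ell^\infty_n$ for every $n$.

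\begin{corollary}\label{co:cotype}
The characterisation in Theorem \ref{th:UMD} holds on a separable Banach space $U$ if and only if $U$ has finite cotype.
\end{corollary}

\begin{proof}
If $U$ has finite cotype, the proof of Theorem \ref{th:UMD} applies unchanged. Suppose it does not. Choose integers $n_k$ with $4^{-k}\sqrt{\log n_k}\to\infty$, and sets $A_k=\{x_{k1},\dots,x_{kn_k}\}\subseteq U$ such that, for all scalars $c_i$,
\[
\tfrac12\,4^{-k}\max_i|c_i|\le\Norm{\sum_ic_ix_{ki}}\le4^{-k}\max_i|c_i|,\qquad k\ge1.
\]
These sets are disjoint. Let $\lambda$ give mass $n_k^{-1/2}$ to each point of $A_k$ and no mass elsewhere, and take $D_k=U\setminus\bigcup_{l>k}A_l$. The number $K_{ki}$ of atoms with $u_j=x_{ki}$ is Poisson distributed with mean $n_k^{-1/2}$, so
\[
\E\norm{R(A_k)}\le4^{-k}\,\E\max_iK_{ki}\le4^{-k}\Bigl(1+\sum_i\E\bigl[K_{ki}(K_{ki}-1)\bigr]\Bigr)=2\cdot4^{-k}.
\]
By Proposition \ref{pr:signs}, $\lambda$ is a L\'evy measure.

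The number $L_k$ of indices $i$ with $K_{ki}\ge1$ is binomial with mean asymptotic to $\sqrt{n_k}$, so $L_k/\sqrt{n_k}\to1$ in probability. Keeping one atom at each occupied point gives $\Gamma(A_k)\ge\frac12\,4^{-k}\,\E_\gamma\max_{i\le L_k}|\gamma_i|$. The expected maximum of $L$ independent variables $|\gamma_i|$ is of order $\sqrt{\log L}$, so $\Gamma(A_k)\to\infty$ in probability. Thus $\Delta_0=\infty$ almost surely, and (iii) fails by \eqref{eq:gamma}.
\end{proof}

\section{Outlook}

Proposition \ref{pr:signs} imposes no condition on $U$. Beyond finite cotype the Rademacher series therefore still detects L\'evy measures, although the Gaussian series does not. What is special to $L^p$ is that the criterion can be rewritten in terms of integrals against $\lambda$ alone, because the $p$th moment of the norm splits into scalar moments. For a Banach function space in which Rademacher sums are equivalent to square functions, the corresponding task is to estimate the norm of $(\sum_ju_j^2)^{1/2}$ by deterministic quantities. We have not attempted this here.

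\begin{thebibliography}{99}

\bibitem{dA} A.~de Acosta, \emph{Exponential moments of vector valued random series and triangular arrays}, Ann. Probab. \textbf{8} (1980), 381--389.

\bibitem{Ara} A.~Araujo, \emph{On infinitely divisible laws in $C[0,1]$}, Proc. Amer. Math. Soc. \textbf{51} (1975), 179--185.

\bibitem{AG} A.~Araujo and E.~Gin\'e, \emph{Type, cotype and L\'evy measures in Banach spaces}, Ann. Probab. \textbf{6} (1978), 637--643.

\bibitem{BR} A.~Basse-O'Connor and J.~Rosi\'nski, \emph{On the uniform convergence of random series in Skorohod space and representations of c\`adl\`ag infinitely divisible processes}, Ann. Probab. \textbf{41} (2013), 4317--4341.

\bibitem{BM} W.~Bednorz and R.~Martynek, \emph{The suprema of infinitely divisible processes}, arXiv:2008.09876.

\bibitem{BRSW} K.~Bogdan, J.~Rosi\'nski, G.~Serafin and \L.~Wojciechowski, \emph{L\'evy systems and moment formulas for mixed Poisson integrals}, arXiv:1411.7952.

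\bibitem{Dir} S.~Dirksen, \emph{It\^o isomorphisms for $L^p$-valued Poisson stochastic integrals}, Ann. Probab. \textbf{42} (2014), 2595--2643.

\bibitem{Gar} D.~J.~H. Garling, \emph{Random martingale transform inequalities}, Probability in Banach Spaces 6, Progr. Probab. 20, Birkh\"auser, 1990, 101--119.

\bibitem{GMZ} E.~Gin\'e, V.~Mandrekar and J.~Zinn, \emph{On sums of independent random variables with values in $L_p$ $(2\le p<\infty)$}, Probability in Banach Spaces II, Lecture Notes in Math. 709, Springer, 1979, 111--124.

\bibitem{HJ} J.~Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. \textbf{52} (1974), 159--186.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Vol.~II: Probabilistic Methods and Operator Theory}, Springer, 2017.

\bibitem{IN} K.~It\^o and M.~Nisio, \emph{On the convergence of sums of independent Banach space valued random variables}, Osaka J. Math. \textbf{5} (1968), 35--48.

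\bibitem{JS} W.~B. Johnson and G.~Schechtman, \emph{Sums of independent random variables in rearrangement invariant function spaces}, Ann. Probab. \textbf{17} (1989), 789--808.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Linde} W.~Linde, \emph{Probability in Banach Spaces: Stable and Infinitely Divisible Distributions}, Wiley, 1986.

\bibitem{MR} C.~Marinelli and M.~R\"ockner, \emph{On maximal inequalities for purely discontinuous martingales in infinite dimensions}, S\'eminaire de Probabilit\'es XLVI, Lecture Notes in Math. 2123, Springer, 2014, 293--315.

\bibitem{MP} B.~Maurey and G.~Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

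\bibitem{NR} J.~van Neerven and M.~Riedle, \emph{L\'evy measures on Banach spaces}, arXiv:2406.09362.

\bibitem{Par} K.~R. Parthasarathy, \emph{Probability Measures on Metric Spaces}, Academic Press, 1967.

\bibitem{Pro} P.~E. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

\bibitem{Rsn} H.~P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{Ros} J.~Rosi\'nski, \emph{On series representations of infinitely divisible random vectors}, Ann. Probab. \textbf{18} (1990), 405--430.

\bibitem{SZ} R.~Salem and A.~Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 333--338.

\bibitem{Tal} M.~Talagrand, \emph{Regularity of infinitely divisible processes}, Ann. Probab. \textbf{21} (1993), 362--432.

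\bibitem{Yar} I.~S. Yaroslavtsev, \emph{Burkholder--Davis--Gundy inequalities in UMD Banach spaces}, Comm. Math. Phys. \textbf{379} (2020), 417--459.

\bibitem{Yur} V.~V. Yurinskii, \emph{On infinitely divisible distributions}, Theory Probab. Appl. \textbf{19} (1974), 297--308.

\end{thebibliography}

\end{document}
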